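\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ik}{\operatorname{Ik}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tn}{\tilde{n}}

\title[The second term identity]{The Second Term Identity\\ of the Regularized Siegel-Weil Formula\\ from a Single Constant Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gan, Qiu and Takeda on the first and second term identities of the regularized Siegel-Weil formula, for the same dual pairs and with the same constants. Both identities are read off from one constant term of the Siegel-Weil formula at the central point. We compute this constant term on the theta kernel, so that neither induction nor the non-Siegel Eisenstein series is needed.
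\end{abstract}

\maketitle

\section{\bf Introduction}

The Siegel-Weil formula expresses the average of a theta function over a classical group in terms of a Siegel Eisenstein series. Its last range to be settled, the second term range, supplied the missing cases of the Rallis inner product formula. We begin by recalling how this range arises and what is known about it.

\subsection{\bf The Siegel-Weil formula.}
Let $F$ be a number field with adele ring $\A$, let $E$ be $F$ or a quadratic extension of $F$, and fix $\epsilon=\pm1$. Put $\epsilon_0=\epsilon$ if $E=F$, put $\epsilon_0=0$ otherwise, and write $d(n)=n+\epsilon_0$. Let $V_r$ be an $\epsilon$-Hermitian space of dimension $m$ and Witt index $r$, with isometry group $H_r$. Let $G_n$ be the isometry group of the split $-\epsilon$-Hermitian space of dimension $2n$, or its metaplectic cover if $\epsilon_0=1$ and $m$ is odd.

A Schwartz function $\phi\in\Sw(V_r^n(\A))$ gives a theta function $\theta(\phi)(g,h)$ on $G_n\times H_r$ and a Siegel Eisenstein series $A^{n,r}(s,\phi)$ on $G_n$. We shift the variable so that the point of interest, usually written $(m-d(n))/2$, becomes $s=0$. Weil \cite{We} identified $A^{n,r}(0,\phi)$ with the average of $\theta(\phi)$ over $H_r$ when both converge.

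\subsection{\bf The regularized theta integral.}
The average diverges when $r>0$ and $m\le d(n)+r$. Kudla and Rallis \cite{KR3} replaced it by a meromorphic function $B^{n,r}(s,\phi)$, which we also center at $s=0$. Write
\[
A^{n,r}(s,\phi)=\sum_i A^{n,r}_i(\phi)\,s^i,\qquad B^{n,r}(s,\phi)=\sum_i B^{n,r}_i(\phi)\,s^i .
\]
For $m\le d(n)$ the leading terms were compared in \cite{KR3,Ik,Mo,I1,I2,JS,Y2}. In the \emph{boundary case} $m=d(n)$, the result is $A_0^{n,r}=2B_{-1}^{n,r}$.

\subsection{\bf Second term range.}
When $d(n)<m\le d(n)+r$, the applications require the second Laurent coefficients. Cases of low rank were treated in \cite{KRS,T1}, and vectors generated by the spherical one in \cite{GT,X}. The general result is the following main theorem of Gan, Qiu and Takeda \cite[Theorem 8.1]{GQT}. Call a space \emph{exceptional} if it is anisotropic (possibly zero) or is the split binary quadratic space.

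\begin{Thm}[{\bf Siegel-Weil formula}]\label{T:main}
Let $0<r\le n$ and $d(n)<m\le d(n)+r$. Let $V_{r'}$ be the space in the Witt tower of $V_r$ with $\dim V_r+\dim V_{r'}=2d(n)$. For every $\phi\in\Sw(V_r^n(\A))$, the pole of $B^{n,r}(s,\phi)$ at $s=0$ has order at most $2$, and the following hold.

\vskip 5pt
\noindent (i) (First term identity)
\[ A^{n,r}_{-1}(\phi)=B^{n,r}_{-2}(\phi). \]

\noindent (ii) (Second term identity)
\[
A^{n,r}_0(\phi)=B^{n,r}_{-1}(\phi)-\kappa_{r,r'}\cdot\{B_0^{n,r'}(\Ik(\pi_K\phi))\}\mod \im A^{n,r}_{-1},
\]
where the term in braces is omitted if $V_{r'}$ is exceptional.
\end{Thm}

Here $\Ik$ is the Ikeda map, $\pi_K$ is the average over a maximal compact subgroup of $H_r(\A)$, and $\kappa_{r,r'}>0$ is the measure constant in (\ref{E:kappa}).

\subsection{\bf Purpose of this paper.}
Our aim is a simpler proof of Theorem \ref{T:main}. The proof in \cite{GQT}, which is also followed in \cite{Lu}, is an induction on $k=m-d(n)$. It first rewrites $B^{n,r}(s,\phi)$ as a non-Siegel Eisenstein series on $G_n$. At each step one must follow the section defining this series through restriction and two intertwining operators, and then reconcile the measure constants that appear.

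We go from the boundary case on $G_{n+k}$ to $G_n$ at once, through the parabolic subgroup with Levi factor $\GL_k\times G_n$. We take the constant term of the theta kernel before integrating over $H_r$, and keep the part on which the Hecke algebra of $\GL_k$ has the generalized eigenvalues of a constant function. Two terms survive on each side. What remains is an equality of polynomials of degree one in $\log|\det a|$, for $a\in\GL_k$. Its linear coefficient gives (i) and its constant coefficient gives (ii). The number $\kappa_{r,r'}$ enters through its definition and is never computed.

Besides the general theory of Weil representations, Eisenstein series and zeta integrals, we quote three results:
\begin{itemize}
\item the Siegel Eisenstein series has at most simple poles (Proposition \ref{P:pole});
\item the boundary case of the Siegel-Weil formula (Theorem \ref{T:boundary});
\item the structure of the local Siegel principal series at $s=0$ (Proposition \ref{P:local}).
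\end{itemize}
All three are also quoted in the proof in \cite{GQT}. That proof further assumes the formula of Ikeda and Ichino for $A_{-1}^{n,r}$ in terms of $V_{r'}$. Here that formula is a by-product; see (\ref{E:final}).

The idea of taking constant terms of the boundary identity comes from \cite{GT,GQT}, and logarithmic terms already occur in the spherical computations of \cite{GT}. From \cite{GQT} we also take the test function $\phi_1\otimes\phi$ and the argument for Lemma \ref{L:M}, which we give in full. The formula for the constant term of the theta kernel is due to Rallis \cite{R}, and regularization by Hecke operators to Tan \cite{T1} and Ichino \cite{I1}. The new points are that a product of such operators makes every term of Rallis' formula integrable (Lemma \ref{L:decay}), and that all but two of the resulting integrals can be discarded without being evaluated (Proposition \ref{P:B}).

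\section{\bf Notation and Preliminaries}

Apart from the shift in $s$, the normalizations below are those of \cite{GQT}.

\subsection{\bf Spaces and groups.}
We write $|\cdot|$ for the absolute value of $\A_E^\times$, $\GL_j$ for the general linear group over $E$, and $[G]$ for $G(F)\backslash G(\A)$. The constant term of $f$ along a unipotent group $N$ is $f_N$. Put
\[ \tn=m-\epsilon_0, \qquad\text{so that } d(\tn)=m. \]
Choose hyperbolic pairs $e_1,e_1^*,\dots,e_r,e_r^*$ in $V_r$. For $0\le j\le r$, let $X_j=\langle e_1,\dots,e_j\rangle$, and let $V_{r-j}$ be the orthogonal complement of the first $j$ pairs. The stabilizer of $X_j$ in $H_r$ is $P_j=M_jN_j$, with $M_j=\GL_j\times H_{r-j}$. Its modulus character is $|\det|^{\tn-j}$.

Fix a maximal compact subgroup $K$ of $H_r(\A)$ in good position for these decompositions, and use $K\cap H_{r-j}(\A)$ for $H_{r-j}$. On $G_n(\A)$ we use the standard maximal compact subgroup.

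\subsection{\bf Measures.}
Unipotent groups and $\GL_j$ carry their Tamagawa measures, and $K$ has volume $1$. Each $H_r$ carries its Tamagawa measure divided by its Tamagawa number. The constant $\kappa_{r,r-j}$ compares these measures in the Iwasawa decomposition: for integrable right $K$-invariant $f$,
\begin{equation}\label{E:kappa}
\int_{P_j(F)\backslash H_r(\A)}f(h)\,dh=\kappa_{r,r-j}\int_{[\GL_j]}\int_{[H_{r-j}]}f_{N_j}(bh)\,|\det b|^{j-\tn}\,dh\,db .
\end{equation}
For a Schwartz function $\varphi$ on $k\times k$ matrices over $\A_E$, the zeta integral
\[ Z(s,\varphi)=\int_{\GL_k(\A_E)}\varphi(b)\,|\det b|^s\,db \]
converges for $\operatorname{Re}s>k$ and continues meromorphically \cite{GJ}. With the Tamagawa measure,
\begin{equation}\label{E:zeta}
Z(s,\varphi)=-\varphi(0)\,s^{-1}+O(1)\quad\text{at } s=0.
\end{equation}

\subsection{\bf Weil representation.}
Fix a nontrivial character of $F\backslash\A$, and a Hecke character $\chi$ as follows. It is the discriminant character of $V_r$ if $\epsilon_0=1$, and is trivial if $\epsilon_0=-1$. If $\epsilon_0=0$, it is a character of $\A_E^\times$ extending the $m$-th power of the quadratic character of $E/F$. The same $\chi$ serves for the whole Witt tower. In the metaplectic case we absorb into $\chi$ the genuine character given by the Weil index.

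The Weil representation $\omega$ of $G_n(\A)\times H_r(\A)$ acts on $\Sw(V_r^n(\A))$. For $h\in H_r(\A)$ and $a$ in the Siegel Levi subgroup,
\[
\omega(h)\phi(x)=\phi(h^{-1}x),\qquad \omega(a)\phi(x)=\chi(\det a)|\det a|^{m/2}\phi(xa).
\]
The Siegel unipotent radical multiplies $\phi(x)$ by the character attached to the Gram matrix $(x,x)$. We set $\theta(\phi)(g,h)=\sum_{x\in V_r^n(F)}\omega(g,h)\phi(x)$.

\subsection{\bf Ikeda's map.}
Let $k\ge0$, $0\le j\le r$ and $\varphi\in\Sw((V_r^k\oplus V_r^n)(\A))$. Regard $X_j^k$ as the space of $j\times k$ matrices, and put
\[
\Ik_j\varphi(\xi,\eta)=\int_{X_j^n(\A)}\varphi(\xi,\eta+u)\,du,\qquad \xi\in X_j^k(\A),\ \eta\in V_{r-j}^n(\A).
\]
For $k=0$ and $j=r-r'$ this is the Ikeda map $\Ik$, which is $G_n(\A)$-equivariant \cite{Ik}. In general, if $p\in P_j(\A)$ has Levi component $(b,h)$, then
\begin{equation}\label{E:equiv}
\Ik_j(\omega(p)\varphi)(\xi,\eta)=|\det b|^n\,\Ik_j\varphi(b^{-1}\xi,h^{-1}\eta).
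\end{equation}
For $j\le\min(k,r)$ we therefore obtain a function on $M_j(F)N_j(\A)\backslash H_r(\A)$ by setting
\[
\theta_j(\varphi)(h)=\sum_{\substack{\xi\in X_j^k(F)\\ \operatorname{rank}\xi=j}}\ \sum_{\eta\in V_{r-j}^n(F)}\Ik_j(\omega(h)\varphi)(\xi,\eta).
\]
When $k=0$, the function $\theta_0(\varphi)$ is just $\theta(\varphi)(1,\cdot)$.

\subsection{\bf Types.}\label{SS:types}
Fix a finite place $v$ of odd residue characteristic, inert in $E$ if $E\ne F$, at which all the data are unramified. Let $\mathcal O$ be the ring of integers of $E_v$, and $q$ the size of its residue field. All Hecke algebras below are spherical Hecke algebras at $v$, acting by right translation.

For $\mu\in\C^j$, let $p_\mu$ be the right $\GL_j(\mathcal O)$-invariant function on $\GL_j(E_v)$ which equals $\prod_i|b_{ii}|^{\mu_i-i+1}$ on upper triangular matrices. It is a Hecke eigenfunction. Its eigencharacter depends only on the multiset $\mu$, and different real multisets give different characters \cite{Sa}. We say that a Hecke eigenfunction on $\GL_j(\A_E)$ with this character has \emph{type} $\mu$. Write
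\[ [u]_i=\{u,u+1,\dots,u+i-1\}. \]
Constants have type $[0]_j$, and multiplication by $|\det|^u$ adds $u$ to each entry of a type.

If $f$ is a finite sum of generalized Hecke eigenfunctions on $\GL_k(\A_E)$, let $f^\natural$ be its component in the generalized eigenspace of type $[0]_k$. Suppose that a meromorphic family of functions has type $\mu(s)$, with $\mu$ holomorphic. Expanding the eigenvalue equations shows that its Laurent coefficients at $0$ are generalized eigenfunctions of type $\mu(0)$. Hence, for a finite sum of such families with each $\mu(0)$ real, applying $\natural$ to all Laurent coefficients amounts to \emph{keeping the families with $\mu(0)=[0]_k$}.

To recognize these families we use an evident fact. If $i_1+i_2+i_3=k$ and $u\ge k$, then, as multisets,
\begin{equation}\label{E:comb}
[0]_{i_1}\cup[0]_{i_2}\cup[u]_{i_3}=[0]_k\quad\Longleftrightarrow\quad i_1=k\ \text{ or }\ i_2=k .
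\end{equation}

\section{\bf The Regularized Theta Integral}

In this section we prove the convergence lemma on which the argument rests. Its case $k=0$ is the usual regularization of the theta integral.

\subsection{\bf Auxiliary Eisenstein series.}
Let $\rho_r=(\tn-r)/2$. Let $f^0_s$ be the right $K$-invariant function on $H_r(\A)$ which equals $|\det_{X_r}|^{s+\rho_r}$ on $P_r(\A)$. Its Eisenstein series has a simple pole at $s=\rho_r$, unless $V_r$ is exceptional, in which case it is holomorphic there. The leading coefficient is a positive constant $\kappa_r$. Put
\[ \E_r(s,h)=\kappa_r^{-1}\sum_{\gamma\in P_r(F)\backslash H_r(F)}f^0_{\rho_r+s}(\gamma h). \]
Then
\begin{equation}\label{E:aux}
\E_r(s,h)=\begin{cases} s^{-1}+O(1)&\text{if $V_r$ is not exceptional,}\\
1+\alpha s+O(s^2)&\text{if $V_r$ is exceptional,}\end{cases}
\end{equation}
with $\alpha$ independent of $h$. Indeed, $\E_0=1$. For the split binary space $\rho_1=0$, so $\E_1(s,h)/\E_1(-s,h)$ is independent of $h$ by the functional equation.

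\subsection{\bf Hecke operators.}
Let $r_v$ be the Witt index of $V_r$ at $v$, and put $T=(\tn-1)/2$. The Satake isomorphism \cite{Sa} identifies the Hecke algebra of $H_r(F_v)$ with the symmetric polynomials in $q^{\lambda_p}+q^{-\lambda_p}$, $1\le p\le r_v$. Its elements are invariant under $h\mapsto h^{-1}$, so they may be moved from one factor to the other in an invariant integral. Define
\begin{equation}\label{E:z}
z_i=\prod_{p=1}^{r_v}\left(q^{\lambda_p}+q^{-\lambda_p}-q^{i-T}-q^{T-i}\right).
\end{equation}
A Hecke operator $z$ acts on $\E_r(s)$ by a scalar $\hat z(s)$, namely its value at
\[ \lambda=(T+s,\dots,T-r+1+s,\ T-r,\dots,T-r_v+1). \]
Since $T-r_v+1\ge0$ and $\tn-T=T+1$, we have
\begin{equation}\label{E:nonzero}
\hat z_i\not\equiv0\ \text{ for } i\ge\tn-r,\qquad \hat z_i(0)\ne0\ \text{ for } i\ge\tn .
\end{equation}

\begin{Lem}\label{L:decay}
Let $k\ge 0$, $z=z_nz_{n+1}\cdots z_{n+k}$ and $\varphi\in\Sw((V_r^k\oplus V_r^n)(\A))$. For $0\le j\le\min(k,r)$, the function $\theta_j(z\varphi)$ is rapidly decreasing on $[M_j]$, including along the center of $\GL_j$. The decay is uniform for $\varphi$ in bounded sets.
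\end{Lem}

\begin{proof}
We first claim that every $H_r(\A)$-translate $\varphi'$ of $z\varphi$ satisfies:
\begin{itemize}
\item[(a)] for $1\le p\le\min(k+1,r)$, we have $\Ik_p\varphi'(\xi,\eta)=0$ whenever the last row of $\xi$ is zero;
\item[(b)] if $r\ge1$, then $\int_{X_1^{k+n}(\A)}\varphi'(y+u)\,du=0$ for $y\in V_{r-1}^{k+n}(\A)$.
\end{itemize}
Consider the function sending $h\in H_r(\A)$ to the restriction of $\Ik_p(\omega(h)\varphi)$ to $X_{p-1}^k\oplus V_{r-p}^n$. By (\ref{E:equiv}), it lies in a representation parabolically induced from $\GL_{p-1}\times\GL_1\times H_{r-p}$, where $\GL_1$ acts by $|\cdot|^n$. In normalized induction this exponent becomes $n+p-1-T$.

A Hecke operator acts on the spherical vectors of an induced representation through its image in the Hecke algebra of the Levi subgroup. For $z_{n+p-1}$, this image is divisible by the $p$-th factor of (\ref{E:z}). That factor belongs to the Hecke algebra of $\GL_1$ and acts by zero. This proves (a). The same argument, with $p=1$ and with $(0,k+n)$ in place of $(k,n)$, proves (b).

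Applying (a) with $p=j$ to $\GL_j(E)$-translates, we may drop the rank condition in the definition of $\theta_j(\varphi')$. By reduction theory, it now suffices to estimate
\[ \sum_{\xi,\eta}\Ik_j\varphi'(t^{-1}\xi,t^{-1}\eta), \]
where $\varphi'$ runs over the translates of $z\varphi$ by a compact set, and $t$ multiplies $e_p$ by $t_p$ and $e_p^*$ by $t_p^{-1}$. The $t_p$ are positive reals, embedded diagonally at infinity, with
\[ t_1\ge\dots\ge t_j,\qquad t_{j+1}\ge\dots\ge t_r\ge1 . \]
Let $\|t\|=\max_p t_p^{\pm1}$. There are three cases.
\begin{itemize}
\item If $\|t\|=t_j^{-1}$, the last row of $\xi$ is dilated by $\|t\|$. The terms in which this row is zero vanish by (a) with $p=j$.
\item If $j\geq 1$ and $\|t\|=t_1$, apply Poisson summation to the first row of $\xi$. The dual variable is dilated by $\|t\|$, and the terms in which it is zero vanish by (b).
\item If $\|t\|=t_{j+1}$, apply Poisson summation to the $e_{j+1}$-coordinates of $\eta$. The dual variable and the $e_{j+1}^*$-coordinates are dilated by $\|t\|$. The terms in which both are zero vanish by (a) with $p=j+1$.
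\end{itemize}
In each case, up to a fixed power of $\|t\|$, we have the sum of a Schwartz function over a rescaled lattice. Every coordinate is scaled by at least $\|t\|^{-1}$, and each nonzero term has a nonzero coordinate scaled by $\|t\|$. Such a sum is $O(\|t\|^{-A})$ for every $A$.
\end{proof}

\subsection{\bf Regularization.}
Let $n\ge\tn-r$, that is, $m\le d(n)+r$. The regularized theta integral is
\begin{equation}\label{E:B}
B^{n,r}(s,\phi)(g)=\frac1{\hat z(s)}\int_{[H_r]}\theta(z\phi)(g,h)\,\E_r(s,h)\,dh ,
\end{equation}
where $z$ is any Hecke operator, or central differential operator as in \cite{KR3}, such that $\hat z\not\equiv0$ and every $\theta(z\phi)(g,\cdot)$ is rapidly decreasing. Two such operators commute, and each gives the same result as their product. So the choice is immaterial.

By Lemma \ref{L:decay} and (\ref{E:nonzero}), we may take $z=z_n$. If $n\ge\tn$, then $\hat z_n(0)\ne0$, and (\ref{E:aux}) gives the following.

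\begin{Lem}\label{L:first}
Suppose that $m\le d(n)$. Then $B^{n,r}(s,\phi)$ has at most a simple pole at $0$. If $V_r$ is exceptional, it is holomorphic at $0$, and $B_1^{n,r}(\phi)$ is a scalar multiple of $B_0^{n,r}(\phi)$.
\end{Lem}

\section{\bf Siegel Eisenstein Series}

In this section we state the three quoted results and draw one consequence.

\subsection{\bf Siegel-Weil sections.}
Let $I_n(s)$ be the representation of $G_n(\A)$ obtained by normalized induction from the character $\chi(\det)|\det|^s$ of the Siegel parabolic. A section $f_s$ has an Eisenstein series $E(f_s)$. The standard intertwining operator $M(s)$ satisfies
\[ E(f_s)=E(M(s)f_s),\qquad M(-s)M(s)=1. \]
Sections are smooth and need not be finite under the maximal compact subgroup. Eisenstein series are continuous in the section \cite{La}, so results stated for finite vectors extend to this setting.

Let $\Phi_s(\phi)\in I_n(s)$ be the standard section which equals $g\mapsto\omega(g)\phi(0)$ at $s=(m-d(n))/2$. By definition,
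\[ A^{n,r}(s,\phi)=E\big(\Phi_{s+(m-d(n))/2}(\phi)\big). \]

\begin{Prop}[\cite{KR1,Ik,T2}]\label{P:pole}
For a holomorphic section $f_s$, the series $E(f_s)$ has at most a simple pole at $s=(m-d(n))/2$ when this number is positive.
\end{Prop}

\subsection{\bf The boundary case.}
The next theorem is the combined work of Kudla-Rallis \cite{KR3}, Moeglin \cite{Mo}, Ichino \cite{I1,I2}, Jiang-Soudry \cite{JS} and Yamana \cite{Y2}. It is quoted in this normalization in \cite[\S7]{GQT}.

\begin{Thm}\label{T:boundary}
Suppose that $V_r$ is not exceptional. For $\varphi\in\Sw(V_r^{\tn}(\A))$, the series $A^{\tn,r}(s,\varphi)$ is holomorphic at $0$, and
\[ A_0^{\tn,r}(\varphi)=2B_{-1}^{\tn,r}(\varphi). \]
\end{Thm}

The two sides are not identically zero. To see this, take $x\in V_r^{\tn}(F)$ whose entries span a nondegenerate subspace of dimension $\min(m,\tn)$. By Witt's theorem, the tuples with Gram matrix $(x,x)$ form one orbit, with finite stabilizer. Since $\hat z(0)$ is the eigenvalue of $z$ on constants, the corresponding Fourier coefficient of $B_{-1}^{\tn,r}(\varphi)$ at $g=1$ is a positive multiple of $\int_{H_r(\A)}\varphi(h^{-1}x)\,dh$. This is positive if $\varphi\ge0$ has compact support and $\varphi(x)>0$.

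\subsection{\bf Intertwining operator.}
Identify the spaces $I_{\tn}(s)$ with one another by restriction to the maximal compact subgroup. Let $R\subset I_{\tn}(0)$ be the image of $\varphi\mapsto\Phi_0(\varphi)$, and $R_w$ its analog at a place $w$.

\begin{Prop}\label{P:local}
The representation $R_w$ is irreducible. The local intertwining operator has a meromorphic scalar multiple $M_w^*(s)$ which is holomorphic at $0$ and satisfies $M_w^*(-s)M_w^*(s)=1$. If $w$ is finite, $R_w$ is a full eigenspace of $M_w^*(0)$. If $w$ is archimedean, $I_{\tn,w}(0)$ is multiplicity free under the maximal compact subgroup.
\end{Prop}

For finite places see \cite{KR2,KS,HKS,GS,GT,Y1}, and for archimedean places see \cite{LZ,Lo}.

\begin{Lem}\label{L:M}
The operator $M(s)$ on $I_{\tn}(s)$ is holomorphic at $0$. Moreover, $M(0)$ is the identity on $R$, and $M'(0)R\subset R$.
\end{Lem}

\begin{proof}
Treat the archimedean places as a single place $\infty$. Let $S\ni\infty$ be a large finite set of places. On sections spherical outside $S$, we have $M(s)=b(s)\bigotimes_{w\in S}M_w^*(s)$ for a meromorphic scalar $b(s)$. Since $b(s)b(-s)=1$, this scalar is holomorphic at $0$.

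Differentiating $M^*_w(-s)M^*_w(s)=1$ shows that $(M_w^*)'(0)$ commutes with $M_w^*(0)$. It therefore preserves $R_w$ when $w$ is finite. At infinity, both operators are scalar on each isotypic component for the maximal compact subgroup. They therefore preserve $R_\infty$, which is closed by the Casselman-Wallach theorem \cite[Ch.~11]{Wa}. The product rule now gives $M'(0)R\subset R$.

By Schur's lemma each $M_w^*(0)$ is scalar on $R_w$, so $M(0)$ acts on $R$ by a sign. If the sign were $-1$, the functional equation would give $A_0^{\tn,r}=0$, which we have just excluded.
\end{proof}

\section{\bf Constant Terms}

We need two standard computations, one for Eisenstein series and one for the theta kernel.

\subsection{\bf Eisenstein series.}
We treat $G_{\tn}$ and $H_r$ together. Let $(\mathbf G,\ell,\rho)$ be $(G_{\tn},\tn,m/2)$ or $(H_r,r,\rho_r)$, and in the second case read $\chi=1$ in this subsection. The stabilizer of a maximal isotropic subspace $\langle e_1,\dots,e_\ell\rangle$ has modulus character $|\det|^{2\rho}$. Let $f_s$ be a section induced from $\chi(\det)|\det|^s$ on this subgroup, spherical at $v$. In both cases we write $E(f_s)$ and $M(s)$ for the Eisenstein series and the intertwining operator.

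\begin{Lem}\label{L:const}
Let $0\le j\le\ell$. The constant term of $E(f_s)$ along the standard parabolic with Levi factor $\GL_j\times\mathbf G'$ is a sum $\sum_{i=0}^jE^{ij}(f_s)$. The terms are meromorphic in $s$, of moderate growth, and equivariant in the section. For $g\in\mathbf G'(\A)$, the function $b\mapsto\chi(\det b)^{-1}E^{ij}(f_s)(bg)$ has type
\[ [\rho+s]_{j-i}\cup[\rho-s]_i . \]
The extreme terms are
\[
E^{0j}(f_s)(bg)=\chi(\det b)|\det b|^{\rho+s}E(f_s|_{\mathbf G'})(g),\qquad E^{jj}(f_s)=E^{0j}(M(s)f_s).
\]
Here $f_s|_{\mathbf G'}$ is a section for $\mathbf G'$ with parameter $s+j/2$.
\end{Lem}

\begin{proof}
For $\operatorname{Re}s\gg0$, the series is a sum over maximal isotropic subspaces $X$. By Witt's theorem, the orbits of the parabolic are indexed by the codimension $i$ of $X\cap\langle e_1,\dots,e_j\rangle$ in $\langle e_1,\dots,e_j\rangle$. Let $E^{ij}$ be the constant term of the sum over the $i$-th orbit. This orbit contains
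\[ X=\langle e_1,\dots,e_{j-i},\ e^*_{j-i+1},\dots,e_j^*,\ e_{j+1},\dots,e_\ell\rangle . \]
Unfolding shows that $E^{ij}$ is an Eisenstein series on $\GL_j\times\mathbf G'$, induced from the stabilizer of $X$. Its section is the integral of a translate of $f_s$ over $N_X\backslash N$, where $N$ is the unipotent radical and $N_X$ is the stabilizer of $X$ in $N$.

An element $(b_1,b_2)\in\GL_{j-i}\times\GL_i$ acts on that translate through $\chi(\det b_1\det b_2)\,|\det b_1/\det b_2|^{\rho+s}$. Its Jacobian on $N_X\backslash N$ is $|\det b_2|^{2\rho-j+i}$. Apart from $\chi$, the inducing character is therefore
\[ |\det b_1|^{\rho+s}\,|\det b_2|^{\rho-s-(j-i)}, \]
which gives the stated type. For $i=0$ there is no integral, and we get the formula for $E^{0j}$.

The center of $\GL_j$ acts on $E^{ij}$ with exponent $j\rho-i(j-i)+(j-2i)s$. These exponents are distinct for generic $s$. Hence each $E^{ij}$ is a combination of central translates of the full constant term, with meromorphic coefficients. This gives the continuation and the moderate growth. Comparing central exponents in $E(f_s)=E(M(s)f_s)$ gives the formula for $E^{jj}$.
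\end{proof}

\subsection{\bf The theta kernel.}
Let $U$ be the unipotent radical of the standard parabolic subgroup of $G_{k+n}$ with Levi factor $\GL_k\times G_n$.

\begin{Lem}[Rallis \cite{R}]\label{L:tower}
For $k\le r$ and $\varphi\in\Sw((V_r^k\oplus V_r^n)(\A))$,
\[ \theta(\varphi)_U(1,h)=\sum_{j=0}^k\ \sum_{\gamma\in P_j(F)\backslash H_r(F)}\theta_j(\varphi)(\gamma h). \]
\end{Lem}

\begin{proof}
Integrate first over the intersection of $U$ with the Siegel unipotent radical. This keeps those $(\xi,\eta)\in(V_r^k\oplus V_r^n)(F)$ for which the entries of $\xi$ span an isotropic space $X$ and the entries of $\eta$ lie in $X^\perp$. The rest of $U$ consists of $k\times n$ matrices $y$, acting by $\eta\mapsto\eta+\xi y$. Integration over $y$ is thus integration over $[X^n]$, and it combines with the sum over $X^n(F)$ to give an integral over $X^n(\A)$. Finally, $X=\gamma^{-1}X_j$ for a unique $j$ and a unique $\gamma\in P_j(F)\backslash H_r(F)$.
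\end{proof}

\section{\bf Proof of Theorem \ref{T:main}}

\subsection{\bf Setup.}
From now on put $k=m-d(n)$. Then $\tn=k+n$ and $r'=r-k$, and the hypotheses of the theorem read
\[ 1\le k\le r,\qquad \tn-r\ge k. \]
The space $V_r$ is not exceptional, since $r>0$, and $m>2$ when $\epsilon_0=1$.

Neither $A^{n,r}(s,\phi)$ nor $B^{n,r}(s,\phi)$ changes when $\phi$ is replaced by $\pi_K\phi$, so we assume that $\phi$ is $K$-invariant. Choose a $K$-invariant $\phi_1\in\Sw(V_r^k(\A))$ with $\phi_1(0)=1$, and set
\[ \tilde\phi=\phi_1\otimes\phi\in\Sw(V_r^{\tn}(\A)). \]
We take the place $v$ of \S\ref{SS:types} so that $\phi_1$ and $\phi$ are unramified there too. In $Z(s,\phi_1)$, the function $\phi_1$ is restricted to $X_k^k$.

For an automorphic form $f$ on $G_{\tn}$ and $g\in G_n(\A)$, consider the function
\begin{equation}\label{E:CT}
a\longmapsto\chi(\det a)^{-1}|\det a|^{-m/2}f_U(ag),\qquad a\in\GL_k(\A_E).
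\end{equation}
We write $f^\natural(a)$ for its $\natural$-component, viewed as a function of $g$. We shall apply this operation to both sides of Theorem \ref{T:boundary}.

\subsection{\bf The A-side.}

\begin{Prop}\label{P:A}
There is a $\phi^\dagger\in\Sw(V_r^n(\A))$ such that
\[
A_0^{\tn,r}(\tilde\phi)^\natural(a)=2A_0^{n,r}(\phi)-A_{-1}^{n,r}(\phi^\dagger)+2\log|\det a|\cdot A_{-1}^{n,r}(\phi).
\]
\end{Prop}

\begin{proof}
By Lemma \ref{L:const}, the function (\ref{E:CT}) attached to $A^{\tn,r}(s,\tilde\phi)$ is a sum of terms of types $[s]_{k-i}\cup[-s]_i$. By (\ref{E:comb}), only $i=0$ and $i=k$ are kept. Thus
\[
A^{\tn,r}(s,\tilde\phi)^\natural(a)=|\det a|^sE\big(\Phi_s(\tilde\phi)|_{G_n}\big)+|\det a|^{-s}E\big((M(s)\Phi_s(\tilde\phi))|_{G_n}\big).
\]
By Lemma \ref{L:M}, there is a $\varphi\in\Sw(V_r^{\tn}(\A))$ with
\[ M(s)\Phi_s(\tilde\phi)=\Phi_{-s}(\tilde\phi)+s\,\Phi_{-s}(\varphi)+O(s^2). \]
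Put $\phi^\dagger=\varphi(0,\cdot)$. Then $\Phi_s(\varphi)|_{G_n}=\Phi_{s+k/2}(\phi^\dagger)$, and likewise $\Phi_s(\tilde\phi)|_{G_n}=\Phi_{s+k/2}(\phi)$. Using Proposition \ref{P:pole} for the remainder, we find that $A^{\tn,r}(s,\tilde\phi)^\natural(a)$ equals
\[
|\det a|^sA^{n,r}(s,\phi)+|\det a|^{-s}\left(A^{n,r}(-s,\phi)+sA^{n,r}(-s,\phi^\dagger)\right)+O(s).
\]
Now take the coefficient of $s^0$.
\end{proof}

\subsection{\bf The B-side.}
By Lemma \ref{L:const}, we have $\E_r(s)_{N_j}=\sum_{i=0}^j\E^{ij}(s)$, where
\begin{equation}\label{E:typeE}
\E^{ij}(s)\ \text{ has type }\ [-s]_i\cup[\tn-r+s]_{j-i}\ \text{ on }\GL_j .
\end{equation}
Since $M(s)f_s^0$ is a multiple of $f^0_{-s}$ and $\rho_{r'}=\rho_r-k/2$, the same lemma and the functional equation on $H_{r'}$ give
\begin{equation}\label{E:Ekk}
\E^{kk}(s,bh)=c(s)\,|\det b|^{-s}\,\E_{r'}(s,h)
\end{equation}
for some meromorphic scalar $c(s)$. By (\ref{E:comb}), this is the $\natural$-component of $\E_r(s)_{N_k}$. As $\E_r(s)=s^{-1}+O(1)$, it follows that $c(s)\E_{r'}(s)=s^{-1}+O(1)$. By (\ref{E:aux}),
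\begin{equation}\label{E:c}
c(s)=\begin{cases}1+O(s)&\text{if $V_{r'}$ is not exceptional,}\\ s^{-1}+O(1)&\text{if $V_{r'}$ is exceptional.}\end{cases}
\end{equation}
We need nothing more about $c(s)$.

\begin{Prop}\label{P:B}
One has
\[
B^{\tn,r}(s,\tilde\phi)^\natural(a)=B^{n,r}(s,\phi)+\kappa_{r,r'}\,c(s)\,Z(s,\phi_1)\,|\det a|^{-s}\,B^{n,r'}(s,\Ik\phi).
\]
\end{Prop}

\begin{proof}
Both sides are $G_n(\A)$-equivariant in $\phi$, and we shall use only that $\phi$ is $K$-invariant. So it suffices to evaluate at $g=1$.

\vskip 5pt
\noindent\emph{Unfolding.} Let $z=z_n\cdots z_{\tn}$ and $\varphi=z\tilde\phi$. By Lemma \ref{L:decay} and (\ref{E:nonzero}), we may use $z$ in (\ref{E:B}) for both $B^{\tn,r}$ and $B^{n,r}$. Insert Lemma \ref{L:tower} into (\ref{E:B}), and unfold using (\ref{E:kappa}) and (\ref{E:equiv}). The function (\ref{E:CT}) attached to $B^{\tn,r}(s,\tilde\phi)$ becomes
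\[ \hat z(s)^{-1}\sum_{0\le i\le j\le k}\kappa_{r,r-j}\,J_{ij}(s,a), \]
where
\[
J_{ij}(s,a)=\int_{[\GL_j]}\int_{[H_{r-j}]}\sum_{\operatorname{rank}\xi=j}\sum_\eta\Ik_j\varphi(b^{-1}\xi a,h^{-1}\eta)\,|\det b|^{j-k}\,\E^{ij}(s,bh)\,dh\,db .
\]
By Lemma \ref{L:decay}, all these integrals converge absolutely away from the poles of the $\E^{ij}$. This justifies the unfolding and shows that each $J_{ij}$ is meromorphic in $s$.

\vskip 5pt
\noindent\emph{The type of $J_{ij}$.} We claim that $J_{ij}(s,\cdot)$ has type
\begin{equation}\label{E:typeJ}
[0]_{k-j}\cup[-s]_i\cup[\tn-r+s]_{j-i}.
\end{equation}
This is an instance of the unramified correspondence for $\GL_j\times\GL_k$ (cf.\ \cite{Ho}), and can be checked directly.

Let $\Psi(\xi)$ be $\Ik_j\varphi$, viewed as a function of the $v$-component of its first variable. It is left $\GL_j(\mathcal O)$-invariant and right $\GL_k(\mathcal O)$-invariant. Write $y\in\GL_k(E_v)$ as $\left(\begin{smallmatrix}*&*\\0&y'\end{smallmatrix}\right)y_0$, with $y'\in\GL_j(E_v)$ and $y_0\in\GL_k(\mathcal O)$. The map $y\mapsto y'\GL_j(\mathcal O)$ pushes a Hecke operator $\beta$ of $\GL_k$ forward to a Hecke operator $\beta'$ of $\GL_j$. For $\xi_0=(0\ \ 1_j)$ and $b\in\GL_j(E_v)$,
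\[
\int\beta(y)\Psi(b\xi_0y)\,dy=\int\beta'(y')\Psi(by'\xi_0)\,dy'=\int\beta'(y')\Psi(y'b\xi_0)\,dy' .
\]
The second equality holds because $b\mapsto\Psi(b\xi_0)$ is bi-invariant under $\GL_j(\mathcal O)$, and convolution of such functions is commutative. Every $\xi$ of rank $j$ lies in some $b\xi_0\GL_k(\mathcal O)$, so the outer equality holds with $\xi$ in place of $b\xi_0$.

Substituting $b\mapsto by'$ in $J_{ij}$, we see that applying $\beta$ to $J_{ij}$ has the same effect as applying $\beta'$ to $|\det|^{j-k}\E^{ij}$. If the latter function has type $\mu$, then $J_{ij}$ has type $\nu=([0]_{k-j},\mu+k-j)$, because $p_\nu(y)=p_\mu(y')$. The claim now follows from (\ref{E:typeE}).

\vskip 5pt
\noindent\emph{The two surviving terms.} Since $\tn-r\ge k$, (\ref{E:typeJ}) and (\ref{E:comb}) show that $\natural$ keeps only $J_{00}$ and $J_{kk}$. We have $\Ik_0\varphi=\varphi(0,\cdot)=z\phi$ and $\kappa_{r,r}=1$. So $J_{00}$ contributes $B^{n,r}(s,\phi)(1)$.

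For $J_{kk}$, identify right $K$-invariant functions $f$ on $M_k(F)N_k(\A)\backslash H_r(\A)$ with their restrictions to $[M_k]$, and write
\[ \langle f\rangle=\int_{[M_k]}f(bh)\,\E^{kk}(s,bh)\,|\det b|^{-n}\,db\,dh . \]
This is the $H_r(\A)$-invariant pairing of $f$ with $\E^{kk}(s)$. By (\ref{E:equiv}), $J_{kk}(s,a)=\langle zf\rangle$ for
\[ f(bh)=|\det b|^n\sum_{\xi\in\GL_k(E)}\phi_1(b^{-1}\xi a)\cdot\theta(\Ik\phi)(1,h). \]
Let $z'$ be the operator $z_n$ for the group $H_{r'}$, acting on the variable $h$. By (\ref{E:Ekk}) and Lemma \ref{L:decay}, the integral $\langle z'f\rangle$ converges absolutely for $\operatorname{Re}s\gg0$, and it factors as
\[
\langle z'f\rangle=c(s)\cdot|\det a|^{-s}Z(s,\phi_1)\cdot\hat z'(s)\,B^{n,r'}(s,\Ik\phi)(1).
\]
The operators $z$ and $z'$ commute, since both act through the Hecke algebra of $M_k$. They act on $\E^{kk}(s)$ by $\hat z(s)$ and $\hat z'(s)$. Hence
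\[ \hat z'(s)\langle zf\rangle=\langle zz'f\rangle=\hat z(s)\langle z'f\rangle . \]
Thus $\kappa_{r,r'}\,\hat z(s)^{-1}J_{kk}(s,a)$ is the second term in the proposition, first for $\operatorname{Re}s\gg0$ and then by continuation.
\end{proof}

\subsection{\bf Conclusion of proof.}
Put
\[ C(s)=-\kappa_{r,r'}\,c(s)\,Z(s,\phi_1)\,B^{n,r'}(s,\Ik\phi). \]
By (\ref{E:zeta}), (\ref{E:c}) and Lemma \ref{L:first} for $V_{r'}$, we have $C(s)=C_{-2}s^{-2}+C_{-1}s^{-1}+O(1)$, with
\begin{equation}\label{E:C}
C_{-2}=\kappa_{r,r'}B_*^{n,r'}(\Ik\phi),\qquad C_{-1}\in\kappa_{r,r'}\{B_0^{n,r'}(\Ik\phi)\}+\C\cdot C_{-2}.
\end{equation}
Here $*=-1$ if $V_{r'}$ is not exceptional. If it is exceptional, then $*=0$ and the term in braces is omitted.

Proposition \ref{P:B} says that
\[ B^{\tn,r}(s,\tilde\phi)^\natural(a)=B^{n,r}(s,\phi)-|\det a|^{-s}C(s). \]
The left side has at most a simple pole at $0$, by Lemma \ref{L:first}. Hence $B^{n,r}(s,\phi)$ has at most a double pole, and $B_{-2}^{n,r}(\phi)=C_{-2}$. Now take residues, and apply Theorem \ref{T:boundary} and Proposition \ref{P:A}. For all $a\in\GL_k(\A_E)$ we obtain
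\[
A_0^{n,r}(\phi)-\tfrac12A_{-1}^{n,r}(\phi^\dagger)+\log|\det a|\cdot A_{-1}^{n,r}(\phi)
=B_{-1}^{n,r}(\phi)-C_{-1}+\log|\det a|\cdot C_{-2}.
\]
The coefficients of $\log|\det a|$ give $A^{n,r}_{-1}(\phi)=C_{-2}$, that is,
\begin{equation}\label{E:final}
A_{-1}^{n,r}(\phi)=B_{-2}^{n,r}(\phi)=\kappa_{r,r'}B_*^{n,r'}(\Ik\phi).
\end{equation}
This proves (i), and shows that $C_{-2}\in\im A_{-1}^{n,r}$. The constant coefficients give
\[ A_0^{n,r}(\phi)=B_{-1}^{n,r}(\phi)-C_{-1}+\tfrac12A_{-1}^{n,r}(\phi^\dagger), \]
which is (ii), in view of (\ref{E:C}). This proves Theorem \ref{T:main}. \qed

\end{document}
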